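\documentclass[10pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{prop}[thm]{Proposition}
  \newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
  \newtheorem{defn}[thm]{Definition}
  \newtheorem{exmp}[thm]{Example}
  \newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CU}{\mathcal{U}}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\sh}{sh}

\begin{document}

\title[The universal automaton: loop complexity and star height]{The universal automaton of a regular language: loop complexity and star height}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lombardy and Sakarovitch showed that the star height of a reversible language is the loop complexity of some equivalent subautomaton of its universal automaton. We settle the corresponding problem for arbitrary regular languages in the negative. The language $(b+a^4a^*)^*$ is a counterexample, and there are languages of star height one for which the loop complexity of every such subautomaton is linear in the size of the universal automaton. Allowing a constant multiple of that many states does not help, even over two letters. For finitely generated submonoids of free monoids and any fixed positive bound on the loop complexity, the number of states needed in the worst case is shown to be quadratic in the size of the universal automaton.
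\end{abstract}

\maketitle

\section{Introduction} \label{introduction}

The star height $\sh(L)$ of a regular language $L$ is the least nesting depth of stars in a regular expression for $L$, formed with union, product and star. By a theorem of Eggan \cite{Eggan1963}, it is also the least loop complexity, or cycle rank, of a finite automaton accepting $L$. This minimum ranges over infinitely many automata. It is nevertheless computable, through reductions to limitedness problems for automata with counters \cite{Bojanczyk2015,Hashiguchi1988,Kirsten2005}.

Our subject is whether the minimum is attained inside one finite automaton canonically attached to $L$. The candidate is the universal automaton $\CU_L$ \cite{LS2008}, which goes back to Conway's factor matrix \cite{Conway1971}. Its states are the fixed points of the Galois connection that the relation $xy\in L$ induces between sets of prefixes and sets of suffixes; we write $u(L)$ for their number. Every automaton accepting $L$ has a morphic image in $\CU_L$, so $\CU_L$ contains an automaton for $L$ with the fewest possible states. A morphism can increase the loop complexity, however, and so the following question does not have such an immediate answer.
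\begin{quote}
Does $\CU_L$ always contain a subautomaton that accepts $L$ and has loop complexity $\sh(L)$?
\end{quote}

Lombardy and Sakarovitch gave a positive answer for group languages \cite{LS2003}, recovering a theorem of McNaughton \cite{McNaughton1967}, and more generally for reversible languages \cite{LS2002}; see also \cite{LS2008}. Their work leaves the general case open. A positive answer would reduce the computation of star height to a search through the subautomata of $\CU_L$.

We show that the answer is negative. The language
$$(b+a^4a^*)^*$$
has star height one, while each subautomaton of its universal automaton that accepts it has loop complexity at least two (Theorem \ref{first_example}). The gap can have the largest possible order: there are languages $L$ of star height one, with $u(L)$ arbitrarily large, such that
$$\lc(\CA)>\frac{u(L)}{36}-2$$
for every subautomaton $\CA$ of $\CU_L$ accepting $L$ (Corollary \ref{linear_gap}).

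Two weaker forms of the question also have negative answers. The first keeps the states of $\CU_L$ and allows transitions to carry arbitrary words. The gap then remains unbounded on languages of star height at most two. The second allows a bounded number of copies of each state. For each fixed $k\geq 1$ we construct languages $L=F^*$, with $F$ finite and $u(L)$ arbitrarily large, for which \emph{every} automaton of loop complexity at most $k$ has $\Omega(u(L)^2)$ states (Theorem \ref{quadratic}). For languages of this form the exponent is optimal (Proposition \ref{upper_bound}). Over a two-letter alphabet we obtain the lower bound $\Omega(u(L)^{4/3})$ (Theorem \ref{binary}).

Conway's factors were applied to star height earlier by Backhouse \cite{Backhouse1975}, whose algorithm produces expressions of height at most, and sometimes less than, the cycle rank of the factor graph. That comparison involves one fixed graph, whereas the question above involves all subautomata. As far as we know, no counterexample to it has been given before. Three known techniques enter our proofs: the splicing of runs used in fooling set arguments \cite{Birget1992}, Gruber's bound of directed pathwidth by cycle rank \cite{Gruber2012}, and a binary encoding of the kind used by McNaughton \cite{McNaughton1969}. We prove the forms of them that are needed.

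\section{The universal automaton} \label{universal}

A full account of the universal automaton can be found in \cite{LS2008}. This section sets up the notation and gives the first counterexample.

Let $A$ be a finite alphabet and $\eps$ the empty word. The \emph{left} and \emph{right quotients} of a language $L\subseteq A^*$ are the sets
$$x^{-1}L=\{y\mid xy\in L\}\quad\text{and}\quad Ly^{-1}=\{x\mid xy\in L\}.$$
We write $[n]$ for $\{1,\dots,n\}$.

A \emph{word automaton} $\CA$ over $A$ has a finite set of states, some of them initial and some final, and finitely many transitions, each labelled by a word. It accepts the labels of its \emph{accepting runs}, i.e., of the paths from an initial state to a final state. Paths may repeat states. An \emph{automaton} is a word automaton whose labels have length at most one. The number of states of $\CA$ is denoted by $|\CA|$.

The \emph{loop complexity} \cite{Eggan1963} of a finite digraph $G$ is defined recursively:
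\begin{itemize}
\item[\rm (1)] $\lc(G)=0$ if $G$ has no cycle, where a loop counts as a cycle;
\item[\rm (2)] $\lc(G)=1+\min_q\lc(G-q)$, with $q$ ranging over the vertices, if $G$ is strongly connected and has a cycle;
\item[\rm (3)] otherwise, $\lc(G)$ is the largest loop complexity of a strongly connected component of $G$.
\end{itemize}
The loop complexity $\lc(\CA)$ of a word automaton is that of its underlying digraph. Clearly $\lc(\CA)\leq|\CA|$.

\begin{thm} {\rm\cite{Eggan1963}}
The star height of a regular language $L$ is the least loop complexity of an automaton accepting $L$.
\end{thm}

Let $L\subseteq A^*$ be regular. For $X,Y\subseteq A^*$ put
$$X^{\uparrow}=\bigcap_{x\in X}x^{-1}L\quad\text{and}\quad Y^{\downarrow}=\bigcap_{y\in Y}Ly^{-1},$$
the empty intersection being $A^*$. These maps form a Galois connection \cite{Backhouse2016,Conway1971}:
$$Y\subseteq X^{\uparrow}\iff XY\subseteq L\iff X\subseteq Y^{\downarrow}.$$
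They therefore restrict to inverse bijections between the finite set
$$\CM(L)=\{Y\subseteq A^*\mid Y=Y^{\downarrow\uparrow}\}$$
of intersections of left quotients and the set of intersections of right quotients. Let $u(L)=|\CM(L)|$. In particular, $L$ has at most $u(L)$ left quotients and at most $u(L)$ right quotients.

\begin{defn}
The \emph{universal automaton} $\CU_L$ has $\CM(L)$ as its set of states. A state $Y$ is initial if $Y\subseteq L$ and final if $\eps\in Y$. For $e\in A\cup\{\eps\}$, there is a transition from $Y$ to $Y'$ labelled $e$ if $eY'\subseteq Y$. A \emph{subautomaton} is obtained by keeping some of the states, transitions, initial states and final states.
\end{defn}

\begin{rem}
Usually the transitions labelled $\eps$ are omitted, and sometimes so are the states that lie on no accepting run. The resulting automata are subautomata of $\CU_L$, so our negative results apply to them as well.
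\end{rem}

Each occurrence of a state on a run \emph{cuts} the label of the run into the word $x$ read before it and the word $y$ read after it. If $Y$ occurs at the cut $(x,y)$ of an accepting run of $\CU_L$, the definition gives
\begin{equation} \label{cut}
y\in Y\subseteq x^{-1}L.
\end{equation}

\begin{thm} \label{first_example}
The language $L=(b+a^4a^*)^*$ has star height one, and every subautomaton of $\CU_L$ accepting $L$ has loop complexity at least two.
\end{thm}

\begin{proof}
The language is infinite and equals $(b+a^4+a^5+a^6+a^7)^*$, so $\sh(L)=1$. It consists of the words in which each maximal nonempty block of $a$'s has length at least four. Put $Y_j=a^ja^*L$ for $0\leq j\leq 4$. The left quotients of $L$ are $L,Y_0,Y_1,Y_2,Y_3$ and $\emptyset$. The sets $Y_j$ form a decreasing chain, $L\subseteq Y_0$, and $L\cap Y_j=Y_4$ for $j\geq 1$. Hence
$$\CM(L)=\{\emptyset,\ A^*,\ L,\ Y_0,\ Y_1,\ Y_2,\ Y_3,\ Y_4\}.$$

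Let $\CA$ be a subautomaton accepting $L$, and take an accepting run of $\CA$ labelled $b^3a^7b^2$. By (\ref{cut}), a state at a cut between two consecutive $b$'s is contained in $L$ and contains a word starting with $b$. The only such state is $L$. Thus the second $b$ labels a loop at $L$, and the factor $ba^7b$ labels a closed path through $L$.

Now let $Y$ occur at the cut $(b^3a^i,a^{7-i}b^2)$, where $1\leq i\leq 6$. By (\ref{cut}),
$$a^{7-i}b^2\in Y\subseteq Y_{\max(4-i,0)}.$$
This rules out $Y=\emptyset$ and $Y=A^*$. It also rules out $Y=L$, since $\eps\notin Y_{4-i}$ when $i\leq 3$, and $a^{7-i}b^2\notin L$ when $i\geq 4$. So only the five states $Y_0,\dots,Y_4$ occur at these six cuts. One of them is repeated, which gives a cycle that avoids $L$ and lies in the strongly connected component of $L$. This component contains two vertex-disjoint cycles, so it still has a cycle after any one state is deleted. Therefore $\lc(\CA)\geq 2$.
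\end{proof}

\section{Walk systems} \label{walk_systems}

The preceding proof compares the length of the word $a^7$, which does not split inside $L$, with the number of states available for reading it. We now introduce a class of languages in which both quantities can be controlled.

Let $\Gamma$ be a finite directed graph, possibly with loops and parallel edges. Its vertex set is $V\neq\emptyset$, and its edge set $A$ serves as an alphabet. A word is a \emph{walk} if each of its letters starts at the vertex where the previous one ends. The empty word counts as a walk from every vertex. Each word factors uniquely into maximal nonempty walks, called its \emph{segments}.

\begin{defn}
A \emph{walk system} on $\Gamma$ is a set $W$ of nonempty walks such that $xy\in W$ whenever $x,y\in W$ and $xy$ is a walk. An element of $W$ is \emph{irreducible} if it is not a product of two elements of $W$. The system is \emph{finitely generated} if it has finitely many irreducible elements.
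\end{defn}

If $F$ is the set of irreducible elements, then $W^*=F^*$. So $\sh(W^*)=1$ whenever $W$ is nonempty and finitely generated. Moreover, any factorization of a word into nonempty walks refines its factorization into segments, whence
\begin{equation} \label{segments}
w\in W^*\iff\text{every segment of }w\text{ belongs to }W.
\end{equation}

For $v\in V$, let $W(v)$ consist of $\eps$ and the elements of $W$ that start at $v$. The \emph{basic sets at $v$} are $W(v)$ and the quotients $z^{-1}W$, where $z$ is a nonempty walk ending at $v$. All of them are sets of walks from $v$. Let $\CM_v(W)$ be the set of intersections of nonempty families of basic sets at $v$, and put
$$s(W)=\sum_{v\in V}|\CM_v(W)|.$$

\begin{prop} \label{u_bound}
If $W$ is a walk system and $s(W)$ is finite, then $W^*$ is regular and
$$u(W^*)\leq s(W)+2.$$
\end{prop}

\begin{proof}
Let $L=W^*$. For a word $y$ and a vertex $v$, write $y=y_vy^v$, where $y_v$ is the longest prefix of $y$ that is a walk from $v$. For $Y\in\CM_v(W)$ define
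$$E_v(Y)=\{y\in A^*\mid y_v\in Y\ \text{and}\ y^v\in L\}.$$
Then $E_v$ preserves binary intersections, and $E_v(W(v))=L$ by (\ref{segments}). It suffices to show that the family formed by $\emptyset$, $A^*$ and all the sets $E_v(Y)$ contains the left quotients of $L$ and is closed under binary intersections.

{\bf Step 1.} The family contains each $x^{-1}L$.

This is clear for $x=\eps$. Otherwise write $x=x'z$, where $z$ is the last segment of $x$, and let $z$ end at $v$. The segments of $xy$ are those of $x'$, the walk $zy_v$, and those of $y^v$. By (\ref{segments}), $x^{-1}L$ equals $E_v(z^{-1}W)$ if $x'\in L$, and is empty if $x'\notin L$.

{\bf Step 2.} If $\eps\in Y\in\CM_v(W)$, then $L\subseteq E_v(Y)$.

If a basic set $z^{-1}W$ contains $\eps$, then $z\in W$, so $zW(v)\subseteq W$. Thus every basic set at $v$ containing $\eps$ contains $W(v)$. It follows that $W(v)\subseteq Y$ and $L=E_v(W(v))\subseteq E_v(Y)$.

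{\bf Step 3.} The family is closed under binary intersections.

Only the case of a nonempty set $Z=E_v(Y)\cap E_{v'}(Y')$ with $v\neq v'$ needs an argument. Each $y\in Z$ satisfies $y_v=\eps$ or $y_{v'}=\eps$. Hence $Z\subseteq L$, and one of $Y,Y'$ contains $\eps$. Suppose it is $Y'$. Then
\begin{align*}
Z&=E_v(Y)\cap E_{v'}(Y')\cap L&(\text{since}\ Z\subseteq L)\\
&=E_v(Y)\cap L&(\text{by Step 2})\\
&=E_v(Y\cap W(v)),
\end{align*}
which belongs to the family.
\end{proof}

\begin{exmp} \label{unary}
On the graph with one vertex and one loop $a$, let $W=a^7a^*$. The irreducible elements are $a^7,\dots,a^{13}$. The intersections of basic sets are $W\cup\{\eps\}$ and the sets $a^ja^*$ with $0\leq j\leq 7$, so $s(W)=9$.
\end{exmp}

In this example an irreducible element is already longer than $s(W)$. The next construction makes the difference quadratic. It compares consecutive two-digit numbers, testing one digit at the start of a walk and the other at the end, so that no basic set has to record both digits.

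\begin{prop} \label{counter}
For each integer $c\geq 2$ there is a finitely generated walk system $S_c$, on a graph with $c^2$ edges, such that $s(S_c)\leq 18c$ and $S_c$ has an irreducible element of length $2c^2-1$.
\end{prop}

\begin{proof}
The graph has two vertices $p$ and $q$, an edge from $p$ to $q$ for each element of $C=\{1,\dots,c^2-1\}$, and one edge $\#$ from $q$ to $p$. So a walk alternates between letters of $C$ and $\#$. For $0\leq x<c^2$ write
$$x=c\,\alpha(x)+\beta(x),\qquad 0\leq\alpha(x),\beta(x)<c.$$
Say that a walk
\begin{itemize}
\item \emph{starts badly} if it has a prefix $x\#y$ with $x,y\in C$ and $\beta(x)\leq\beta(y-1)$;
\item \emph{ends badly} if it has a suffix $x\#y$ with $x,y\in C$ and $\alpha(x)\leq\alpha(y-1)$.
\end{itemize}
Let $S=S_c$ be the set of walks of length at least six that neither start badly nor end badly. It is clearly a walk system.

{\bf Step 1.} $S$ is finitely generated.

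Let $w=w_1\,x\#y\,w_2$ be irreducible, where $x,y\in C$ and $|w_1|,|w_2|\geq 6$. Since $w_1$ ends with $\#$ and $w_2$ starts with $\#$, both belong to $S$. Hence neither $x\#y\,w_2$ nor $w_1\,x\#y$ belongs to $S$. The first must then start badly, and the second must end badly. Together these conditions give $x\leq y-1$. So, once six letters are deleted from each end of an irreducible element, its remaining letters in $C$ increase strictly. This bounds its length.

{\bf Step 2.} The walk
$$w=\#\,1\,\#\,2\,\#\cdots\#\,(c^2-1)\,\#$$
is an irreducible element of $S$.

It has length $2c^2-1\geq 7$ and it starts and ends with $\#$, so $w\in S$. Let $w=w'w''$ with $|w'|,|w''|\geq 6$. If the last letter of $w'$ lies in $C$, then $w'$ has a suffix $x\#(x+1)$ and ends badly. Otherwise $w''$ has a prefix $x\#(x+1)$ and starts badly.

{\bf Step 3.} $|\CM_v(S)|\leq 7c+4$ for $v\in\{p,q\}$.

Let $D$ be the set of walks from $v$ of length at least three that do not end badly. Put $r=1$ if $v=p$ and $r=2$ if $v=q$. The walks from $v$ of length $r$ end with a letter of $C$, and those of length $3-r$ end with $\#$. Consider the following sets of walks from $v$.
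\begin{itemize}
\item[\rm (a)] The sets $D\cup E$, where $E$ consists of walks of length at most two and is chosen as follows. For some $t\in\{0,\dots,c-1\}$, a walk of length $r$ is in $E$ exactly when its last letter $y$ satisfies $\alpha(y-1)<t$. For each of the lengths $0$ and $3-r$, either all or none of the walks of that length are in $E$.
\item[\rm (b)] The sets $D_{m,t}$, for $m\in\{4,5,6\}$ and $t\in\{0,\dots,c\}$. A walk $w\in D$ is in $D_{m,t}$ if $|w|\geq m$, the first letter $y\in C$ occurring in $w$ satisfies $\beta(y-1)<t$, and, when $m=6$, the walk $w$ does not start badly.
\item[\rm (c)] The set $S(v)=D_{6,c}\cup\{\eps\}$.
\end{itemize}
There are at most $4c+3(c+1)+1=7c+4$ of these sets. Each of the families (a) and (b) is closed under binary intersections, and every set in (b) is contained in every set in (a). The intersection of $S(v)$ with a set in (a) or (b) is either $S(v)$ or a set in (b). So the whole family is closed under binary intersections. It remains to see that it contains $z^{-1}S$ for each nonempty walk $z$ ending at $v$.

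If $z$ starts badly, then $z^{-1}S=\emptyset=D_{4,0}$.

If $|z|\leq 2$, put $m=6-|z|$. Then $z^{-1}S=D_{m,c}$ when $z$ starts with $\#$, and $z^{-1}S=D_{m,\beta(x)}$ when $z$ starts with $x\in C$.

Finally, suppose that $|z|\geq 3$ and $z$ does not start badly, and let $w$ be a walk from $v$. If $|w|\geq 3$, then $zw\in S$ exactly when $w\in D$. If $|w|=r$, then $zw$ ends with $x\#y$, where $x$ is the last letter of $C$ in $z$ and $y$ is the last letter of $w$. In that case $zw\in S$ exactly when $\alpha(y-1)<t$, where $t=\alpha(x)$ if $|z|+r\geq 6$ and $t=0$ otherwise. If $|w|=3-r$, then $zw$ ends with $\#$ and its membership depends only on its length. There is only one walk of length $0$. Hence $z^{-1}S$ is in (a).

Summing over the two vertices gives $s(S)\leq 14c+8\leq 18c$.
\end{proof}

\section{Loop complexity} \label{loop_complexity}

In this section a long irreducible walk is turned into a lower bound that holds for all automata. We start with two lemmas on digraphs. The first is Gruber's inequality between directed pathwidth and cycle rank \cite{Gruber2012}, stated in terms of vertex orderings.

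\begin{lem} \label{ordering}
The vertices of a digraph $G$ with $\lc(G)\leq k$ can be listed as $q_1,\dots,q_N$ so that, for every $j$, at most $k$ of the vertices $q_1,\dots,q_j$ receive an edge from $\{q_{j+1},\dots,q_N\}$.
\end{lem}

\begin{proof}
We use induction on $N$, the case $N\leq 1$ being trivial. Let $N\geq 2$. If $G$ is strongly connected, choose $q$ with $\lc(G-q)\leq k-1$, and put $q$ in front of a list for $G-q$. Otherwise, order the strongly connected components so that all edges between them go forwards, and concatenate their lists. An edge from $\{q_{j+1},\dots,q_N\}$ to $\{q_1,\dots,q_j\}$ then lies inside a component meeting both sets, and there is at most one such component.
\end{proof}

\begin{lem} \label{colours}
Let $G$ be a digraph with $N$ vertices, some of which are given a colour in $[n]$, and let $m\geq 1$. Suppose that for every $(i_1,\dots,i_m)\in[n]^m$ there is a path whose vertex sequence splits into $m$ nonempty consecutive blocks, with all vertices of the $t$-th block coloured $i_t$. Then
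$$N>m\,(n-1-\lc(G)).$$
\end{lem}

\begin{proof}
Put $k=\lc(G)$ and $d=n-1-k$. Since $N\geq 1$, we may assume $d\geq 1$. List the vertices as in Lemma \ref{ordering}. For $t\in[m]$, let $Z_t$ consist of
\begin{itemize}
\item the vertices $q_j$ with $(t-1)d<j\leq td$, and
\item the vertices $q_j$ with $j\leq(t-1)d$ that receive an edge from a vertex of index greater than $(t-1)d$.
\end{itemize}
Then $|Z_t|\leq d+k=n-1$, so some colour $i_t$ does not occur in $Z_t$. Take a path for $(i_1,\dots,i_m)$.

We claim that all vertices of its $t$-th block have index greater than $td$. For $t=1$ this holds because the block avoids $Z_1$. Let $t>1$. By the definition of $Z_t$, an edge leaving a vertex of index greater than $(t-1)d$ ends in $Z_t$ or at a vertex of index greater than $td$. The last vertex of the previous block has index greater than $(t-1)d$, and the $t$-th block avoids $Z_t$. So the claim follows for the vertices of this block, one after another. Taking $t=m$ gives $N>md$.
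\end{proof}

Let $W$ be a walk system on $\Gamma$ and let $n\geq 1$. The graph $\Gamma_n$ has vertex set $V\times[n]$. For each edge $e$ of $\Gamma$ from $v$ to $v'$ and all $i,j\in[n]$, it has an edge $(i,e,j)$ from $(v,i)$ to $(v',j)$. The graph $\Gamma_n^\circ$ is obtained from $\Gamma_n$ by adding a new loop at each vertex, called its \emph{idle loop}. Let $\pi$ be the morphism of free monoids that sends $(i,e,j)$ to $e$ and erases the idle loops. It maps walks to walks.

\begin{defn}
The walk system $W_n$ (resp. $W_n^\circ$) consists of the nonempty walks $w$ in $\Gamma_n$ (resp. $\Gamma_n^\circ$) with $\pi(w)\in W\cup\{\eps\}$. We put
$$L_n(W)=(W_n)^*\quad\text{and}\quad L_n^\circ(W)=(W_n^\circ)^*.$$
\end{defn}

\begin{prop} \label{blow_up}
Let $W$ be a nonempty finitely generated walk system with $s(W)$ finite.
\begin{itemize}
\item[\rm (1)] $L_n(W)$ is a finitely generated monoid of star height one, and $\sh(L_n^\circ(W))\leq 2$.
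\item[\rm (2)] Both $u(L_n(W))$ and $u(L_n^\circ(W))$ are at most $n\,s(W)+2$.
\end{itemize}
\end{prop}

\begin{proof}
(1) Let $F$ be the finite nonempty set of walks in $\Gamma_n$ that $\pi$ maps to irreducible elements of $W$. A factorization of $\pi(w)$ lifts to a factorization of $w$, so $L_n(W)=F^*$. For the same reason, $L_n^\circ(W)$ is generated by the idle loops together with the finitely many languages
$$f_1\lam_1^*f_2\lam_2^*\cdots\lam_{m-1}^*f_m,$$
where $f_1,\dots,f_m$ are the letters of a word in $F$ and $\lam_t$ is the idle loop at the end of $f_t$.

(2) Fix a vertex $(v,i)$. For a set $Y$ of walks from $v$, let $\widehat{Y}$ be the set of walks from $(v,i)$ that $\pi$ maps into $Y$. The map $Y\mapsto\widehat{Y}$ preserves intersections. If $W'$ denotes $W_n$ or $W_n^\circ$, then $W'(v,i)=\widehat{W(v)}$. For a nonempty walk $z$ ending at $(v,i)$ we have $z^{-1}W'=\widehat{Y}$, where
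$$Y=\begin{cases}\pi(z)^{-1}W&\text{if }\pi(z)\neq\eps,\\ W(v)&\text{if }\pi(z)=\eps.\end{cases}$$
Thus $|\CM_{(v,i)}(W')|\leq|\CM_v(W)|$ and $s(W')\leq n\,s(W)$. Now apply Proposition \ref{u_bound}.
\end{proof}

\begin{thm} \label{trade_off}
Let $W$ be a walk system with an irreducible element of length $\ell\geq 2$. If $\CA$ is an automaton accepting $L_n(W)$, or a word automaton accepting $L_n^\circ(W)$, then
$$|\CA|>(\ell-1)(n-1-\lc(\CA)).$$
\end{thm}

\begin{proof}
Let $e_1\cdots e_\ell$ be irreducible in $W$, and let $e_t$ end at $v_t$. In the first case put $R=0$. In the second case choose $R\geq 0$ so that all labels of $\CA$ have length at most $R+1$.

{\bf Step 1.} We select a family of runs.

For $\iota=(i_1,\dots,i_{\ell-1})\in[n]^{\ell-1}$, consider the walk
$$w_\iota=(1,e_1,i_1)\,\lam_1^R\,(i_1,e_2,i_2)\,\lam_2^R\cdots\lam_{\ell-1}^R\,(i_{\ell-1},e_\ell,1),$$
where $\lam_t$ is the idle loop at $(v_t,i_t)$. Since $\pi(w_\iota)\in W$, we may fix an accepting run with label $w_\iota$. Say that a cut $(x,y)$ of $w_\iota$ has \emph{level} $|\pi(x)|$. Levels do not decrease along the run. For each $t\in[\ell-1]$, the word $w_\iota$ has $R+1$ consecutive cuts of level $t$. A transition reads at most $R+1$ letters, so the run has a state at one of these cuts.

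Whenever a state occurs at a level $t\in[\ell-1]$ on the run for $\iota$, assign it the colour $i_t$.

{\bf Step 2.} No state is assigned two different colours.

Suppose that a state receives the colour $i$ at a cut $(x,y)$ of level $t$, and the colour $i'\neq i$ at a cut $(x',y')$ of the same or another selected run. Splicing the runs at this state shows that $\CA$ accepts $xy'$ and $x'y$. The four words $x,y,x',y'$ are nonempty walks. The walk $x$ ends at a vertex with second coordinate $i$, while $y'$ starts at one with second coordinate $i'$. So $x$ is a segment of $xy'$. Likewise, $y$ is a segment of $x'y$. By (\ref{segments}),
$$e_1\cdots e_t=\pi(x)\in W\quad\text{and}\quad e_{t+1}\cdots e_\ell=\pi(y)\in W,$$
contrary to irreducibility.

{\bf Step 3.} On the run for $\iota$, the states at levels $1,\dots,\ell-1$ form nonempty consecutive blocks with colours $i_1,\dots,i_{\ell-1}$. The inequality now follows from Lemma \ref{colours} with $m=\ell-1$.
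\end{proof}

Applying the theorem to Example \ref{unary} gives the linear gap.

\begin{cor} \label{linear_gap}
For each $n\geq 1$ there is a language $L$ of star height one (resp. at most two), with $u(L)\leq 9n+2$, such that every automaton (resp. word automaton) $\CA$ that accepts $L$ and has at most $u(L)$ states satisfies
$$\lc(\CA)>\frac n4-\frac76>\frac{u(L)}{36}-2.$$
In particular, this holds for every subautomaton of $\CU_L$ accepting $L$.
\end{cor}

\begin{proof}
Let $W=a^7a^*$ and $L=L_n(W)$ (resp. $L=L_n^\circ(W)$). Proposition \ref{blow_up} gives the star height and the bound on $u(L)$. Theorem \ref{trade_off}, with $\ell=13$, gives
$$9n+2\geq|\CA|>12\,(n-1-\lc(\CA)),$$
which yields the first inequality. The second follows from $u(L)\leq 9n+2$.
\end{proof}

\section{Automata of bounded loop complexity} \label{size}

We now fix a bound on the loop complexity and ask how many states are needed to meet it.

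\begin{thm} \label{quadratic}
For all integers $k\geq 1$ and $c\geq 2$ there is a language $L=F^*$, with $F$ finite, such that
\begin{itemize}
\item[\rm (1)] $u(L)\leq 19(k+2)c$;
\item[\rm (2)] every automaton of loop complexity at most $k$ accepting $L$ has at least $2c^2-1$ states.
\end{itemize}
There is also a language of star height at most two that satisfies {\rm(1)}, and satisfies {\rm(2)} for word automata.
\end{thm}

\begin{proof}
Put $n=k+2$, and take $L_n(S_c)$ and $L_n^\circ(S_c)$, where $S_c$ is given by Proposition \ref{counter}. By Proposition \ref{blow_up}, their universal automata have at most $18cn+2\leq 19cn$ states. If $\lc(\CA)\leq k$, then $n-1-\lc(\CA)\geq 1$, and Theorem \ref{trade_off} gives $|\CA|>2c^2-2$.
\end{proof}

For fixed $k$ this lower bound is quadratic in $u(L)$. It cannot be improved for finitely generated monoids by more than a constant factor.

\begin{prop} \label{upper_bound}
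If $L=F^*$ with $F$ finite, then $L$ is accepted by an automaton of loop complexity at most one with at most $u(L)^2$ states.
\end{prop}

\begin{proof}
Let $B$ be the set of nonempty words of $L$ that are not products of two nonempty words of $L$. Then $B\subseteq F$ and $B^*=L$. The automaton has a state $o$, which is its only initial and only final state. Its other states are the pairs
$$(x^{-1}L,\ Ly^{-1})\qquad\text{with}\ xy\in B\ \text{and}\ x,y\neq\eps.$$
For each $w\in B$, include the transitions of a path from $o$ to $o$ that reads $w$ letter by letter and visits $(x^{-1}L,Ly^{-1})$ at each inner cut $(x,y)$. By the definition of $B$, none of the pairs contains $\eps$ in both components. In particular $(L,L)$ is not among them, so there are at most $u(L)^2$ states, including $o$.

Regard both components of $o$ as equal to $L$. A transition labelled $e$ from $(P,Q)$ to $(P',Q')$ has the following properties:
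\begin{itemize}
\item $P'=e^{-1}P$ if its target is not $o$, and $e\in P$ if its target is $o$;
\item $Q=Q'e^{-1}$ if its source is not $o$.
\end{itemize}
Consider a nonempty path from $o$ to $o$ that does not visit $o$ in between, and let $w$ be its label. Following first components forwards and second components backwards, we find that $w\in L$ and that the state at each inner cut $(x,y)$ is $(x^{-1}L,Ly^{-1})$. This pair does not contain $\eps$ in both components, so $x$ and $y$ are not both in $L$. Hence $w\in B$.

Therefore the automaton accepts $B^*=L$. Every state other than $o$ lies on a path of the kind just considered, and these paths have bounded length because $B$ is finite. So every cycle passes through $o$, and the loop complexity is at most one.
\end{proof}

The alphabets in Corollary \ref{linear_gap} and Theorem \ref{quadratic} grow with the parameters. To pass to two letters, we encode an alphabet $A=\{e_0,\dots,e_{K-1}\}$ in the manner of \cite{McNaughton1969}, by the injective morphism
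$$h_A:A^*\longrightarrow\{a,b\}^*,\qquad e_i\mapsto a^i\,b\,a^{K-1-i}\,b.$$
All codewords have length $K+1$.

\begin{lem} \label{coding}
Let $L\subseteq A^*$ be regular, $K=|A|$ and $h=h_A$.
\begin{itemize}
\item[\rm (1)] $u(h(L))\leq 2K\,u(L)+2$.
\item[\rm (2)] Every automaton (resp. word automaton) accepting $h(L)$ can be turned into an automaton (resp. word automaton) accepting $L$ by changing only its labels.
\end{itemize}
\end{lem}

\begin{proof}
The language $h(A^*)$ is accepted by the automaton $\CH$ with states $p_i,r_i$ for $0\leq i<K$, with $p_0$ as its only initial and only final state, and with transitions
$$p_i\xrightarrow{\ a\ }p_{i+1},\qquad r_i\xrightarrow{\ a\ }r_{i+1},\qquad p_i\xrightarrow{\ b\ }r_i,\qquad r_{K-1}\xrightarrow{\ b\ }p_0,$$
whenever the indices are in range. Both $\CH$ and its reversal are deterministic. In particular, no word is accepted from two different states of $\CH$.

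(1) Let $z^{-1}h(L)$ be nonempty, so that $z$ leads from $p_0$ to some state of $\CH$. If this state is $p_i$, then $z=h(x)a^i$ for some $x\in A^*$, and
$$z^{-1}h(L)=(a^i)^{-1}h(x^{-1}L).$$
If it is $r_i$, then $za^{K-1-i}b=h(x)$ for some $x\in A^*$, and
$$z^{-1}h(L)=a^{K-1-i}b\,h(x^{-1}L).$$
Since $h$ is injective, the $2K$ maps $Y\mapsto(a^i)^{-1}h(Y)$ and $Y\mapsto a^{K-1-i}b\,h(Y)$ preserve intersections of nonempty families. Quotients belonging to different states of $\CH$ are disjoint. So every member of $\CM(h(L))$ other than $\emptyset$ and $\{a,b\}^*$ is the image of a member of $\CM(L)$ under one of these maps.

(2) Let $\CA$ accept $h(L)$, and let $q$ be a state on an accepting run. Fix a word $w$ leading from $q$ to a final state. If $z$ leads from an initial state to $q$, then $zw\in h(A^*)$. So $z$ leads in $\CH$ to the unique state from which $w$ is accepted. Call this state $\theta(q)$; it does not depend on $z$.

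If a transition from $q$ to $q'$ lies on an accepting run, its label is thus the label of a unique path of $\CH$ from $\theta(q)$ to $\theta(q')$. Relabel the transition by the word that lists, in order, a letter $e_i$ for each step $p_i\to r_i$ of that path. Give all other transitions the label $\eps$. No label becomes longer, and an accepting run that had label $h(x)$ now has label $x$. Hence the result accepts $L$.
\end{proof}

\begin{thm} \label{binary}
For all integers $k\geq 1$ and $c\geq 2$ there is a language $L=F^*$, with $F\subseteq\{a,b\}^*$ finite, such that
\begin{itemize}
\item[\rm (1)] $u(L)\leq 240(k+2)^3c^3$;
\item[\rm (2)] every automaton of loop complexity at most $k$ accepting $L$ has more than $2c^4$ states.
\end{itemize}
There is also a language over $\{a,b\}$ of star height at most two that satisfies {\rm(1)}, and satisfies {\rm(2)} for word automata.
\end{thm}

\begin{proof}
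Let $A$ be the alphabet of $S_c$, which has $c^2$ letters, and let $M=h_A(S_c^*)$. By Propositions \ref{u_bound} and \ref{counter} and Lemma \ref{coding}(1),
$$u(M)\leq 2c^2(18c+2)+2\leq 39c^3.$$
View $W=M\setminus\{\eps\}$ as a walk system on the graph with one vertex and two loops $a,b$. Its basic sets are left quotients of $M$, so $s(W)\leq 39c^3$. The map $h_A$ is a monoid isomorphism from $S_c^*$ onto $M$. Together with (\ref{segments}), this shows that the irreducible elements of $W$ are the images of those of $S_c$. Thus $W$ is finitely generated and has an irreducible element of length
$$\ell=(c^2+1)(2c^2-1)>2c^4.$$

Put $n=k+2$, and let $L'$ be $L_n(W)$ for the first assertion and $L_n^\circ(W)$ for the second. Its alphabet $A'$ has at most $2n^2+n\leq 3n^2$ letters. Let $L=h_{A'}(L')$. A morphism preserves finite generation and does not increase star height, so $L$ has the required form by Proposition \ref{blow_up}(1). Furthermore,
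\begin{align*}
u(L)&\leq 6n^2\,u(L')+2&(\text{by Lemma \ref{coding}(1)})\\
&\leq 6n^2(39c^3n+2)+2&(\text{by Proposition \ref{blow_up}(2)})\\
&\leq 240n^3c^3.
\end{align*}

Finally, let $\CA$ be an automaton (for the second assertion, a word automaton) accepting $L$ with $\lc(\CA)\leq k$. By Lemma \ref{coding}(2), it can be relabelled to accept $L'$, which changes neither its size nor its loop complexity. Theorem \ref{trade_off} then gives $|\CA|>\ell-1\geq 2c^4$.
\end{proof}

\begin{cor}
For all integers $k,m\geq 1$ there is a language $L\subseteq\{a,b\}^*$ of star height one such that every automaton with at most $m\,u(L)$ states accepting $L$ has loop complexity greater than $k$.
\end{cor}

\begin{proof}
Take $c=120m(k+2)^3$ in Theorem \ref{binary}.
\end{proof}

\section{Concluding remarks and questions}

The universal automaton of a regular language always contains an equivalent automaton with the fewest states, but it need not contain one with the least loop complexity. The least loop complexity of its equivalent subautomata is not bounded by any function of the star height. This remains true when transitions may carry words and a fixed number of copies of each state is allowed. Two questions are not answered by our results.

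For finitely generated submonoids, quadratically many states in $u(L)$ are sufficient, and sometimes necessary, to attain the star height. Is every regular language $L$ accepted by an automaton of loop complexity $\sh(L)$ whose size is polynomial in $u(L)$?

The theorem of Lombardy and Sakarovitch holds for reversible languages and, by Theorem \ref{first_example}, fails for a language defined by a lower bound on the lengths of blocks. Does it extend to Boolean combinations of reversible languages?

\end{document}
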